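\documentclass[a4paper,envcountsame,envcountsect,runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{fact}[theorem]{Fact}{\itshape}{\rmfamily}
\spnewtheorem*{assumption}{Assumption}{\itshape}{\rmfamily}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\lin}{\mathit{in}}
\newcommand{\lout}{\mathit{out}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\steps}{\xrightarrow{*}}
\newcommand{\parname}[1]{\paragraph{#1.}}

\title{On Counter-Bounded Pushdown Vector Addition Systems
  in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On Counter-Bounded Pushdown VAS in Fixed Dimension}
\institute{}

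\begin{document}

\maketitle

\begin{abstract}
  How large can the counters of a pushdown vector addition system become,
  given that they are bounded? In dimension $d$ the answer is the
  fast-growing function $F_{\omega^d}$, whether or not the stack is bounded.
  The proof characterizes unbounded counters by two pumping patterns, and it
  decides counter-boundedness at that level.
  We then show that comparing the reachability sets of two such systems is
  $\FF_{\omega^d}$-complete for every $d \geq 1$. This problem is thus
  Ackermann-complete with one counter and hyper-Ackermann-complete in general.
\end{abstract}

\section{Introduction}

A pushdown vector addition system (pushdown VAS) is a finite automaton with a
stack and $d$ nonnegative counters, which can be incremented and decremented
but not tested for zero. It describes a recursive program with global
counters. The same behaviors arise when a context-free grammar selects the
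firing sequences of a vector addition system, and this is the form in which
Leroux, Sutre and Totzke~\cite{LST15a} decided coverability in dimension one.

Their work left open both higher dimensions and exact complexities.
Reachability has since been proved decidable, first in dimension
one~\cite{BC25} and then in every dimension $d$, at level $\omega^{d+3}$ of the
fast-growing hierarchy~\cite{GKM25}. The lower bounds in the literature are
much weaker: PSPACE in dimension one~\cite{EHL21}, and level $k$ in dimension
$k/2+6$~\cite{CJLLO23}. The algorithm of~\cite{GKM25}, like the earlier one for
termination and boundedness~\cite{LPS14}, has to cope with counters whose range
is finite but enormous. It is natural to ask how large such a range can be, and
whether its size makes some decision problem correspondingly hard.

\parname{Contributions}
We answer both questions, in every dimension, for systems whose counters are
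bounded. No assumption is made on the stack.
We first show that the counters are unbounded exactly when some call tree
contains one of two pumping patterns, and that without these patterns all
values are bounded by $F_{\omega^d}$ of an elementary function of the size of
the system. This places counter-boundedness, boundedness and termination in the
class $\FF_{\omega^d}$, without any use of a reachability algorithm.
We then reach the bound with exactly $d$ counters, and prove that containment
of reachability sets is $\FF_{\omega^d}$-complete. So each additional counter
makes this problem strictly harder. From dimension two on, the same holds for
comparing the summaries of two procedures on a single input.

These results do not determine the complexity of coverability, and they give no
new lower bounds for termination or boundedness. Our hardness proofs rely on
the universal quantifier in the containment problem.

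\parname{Related work}
For vector addition systems without a stack, containment of reachability sets
is undecidable~\cite{Hac76}. For finite reachability sets it is not primitive
recursive, by a theorem of Mayr and Meyer~\cite{MM81} (see also~\cite{Jan01}),
and Ackermannian upper bounds follow from the length of controlled bad
sequences~\cite{McA84,FFSS11}. We follow the plan of Mayr and Meyer, in which
the two systems share one generator of large numbers. We also use the
decomposition of $\N^d$ that underlies those upper bounds.

The closest work is that of Leroux, Praveen and Sutre~\cite{LPS14}. They prove
hyper-Ackermannian upper and lower bounds on finite reachability sets of
pushdown VAS, using bad nested words. That argument limits the height of the
stack, so it does not apply when only the counters are bounded.
Counter-boundedness was studied in dimension one in~\cite{LST15b}, and our
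certificates are the $d$-dimensional form of the ones used there. Our generator
adapts the grammar of~\cite{LPSS19}, which weakly computes $F_\alpha$ for
$\alpha < \omega^d$ with $d+2$ counters. Hardness in unbounded dimension could
be obtained from these earlier generators. What is new here is the upper bound
for unbounded stacks, and the exact level in each dimension.

Detecting a faulty run of a counter machine by a change of weight is an idea
from weighted automata~\cite{ABK11}. Trace inclusion of one-counter nets is
undecidable~\cite{HMT13} and a stack can record a trace, so some boundedness
hypothesis is needed for containment even in dimension one. Forcing a chain of
weak multiplications to be exact is a technique of~\cite{CLLLM21}.

\parname{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:model} defines the
model and states the results. Certificates are introduced in
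Section~\ref{sec:certificates}, and Section~\ref{sec:bound} bounds the counters
of systems that have none. Section~\ref{sec:generator} builds the generator,
from which Section~\ref{sec:hardness} derives the lower bounds.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $d \geq 1$. Vectors of $\Z^d$ are indexed by $0,\ldots,d-1$, and
$e_0,\ldots,e_{d-1}$ are the unit vectors. The \emph{norm} of $v$ is
$|v| = \max_i |v(i)|$. For a finite set $S$, we order $S \times \N^d$ by
$(s,u) \leq (t,v)$ if $s = t$ and $u \leq v$ componentwise, and the norm of
$(s,v)$ is $|v|$. We write $<$ for ``$\leq$ and different''.

\parname{Fast-Growing Functions}
An ordinal below $\omega^\omega$ has the form
$\omega^k c_k + \cdots + \omega c_1 + c_0$, with \emph{coefficients}
$c_i \in \N$. If $\lambda = \beta + \omega^{i+1}$, where $\beta$ has no term
below $\omega^{i+1}$, then $\lambda(x) = \beta + \omega^i (x+1)$. Moreover
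$\omega^\omega(x) = \omega^{x+1}$. We let
\[
  F_0(x) = x+1, \qquad
  F_{\alpha+1}(x) = F_\alpha^{x+1}(x), \qquad
  F_\lambda(x) = F_{\lambda(x)}(x),
\]
where exponents on functions denote iteration. Each $F_\alpha$ is strictly
increasing and satisfies $F_\alpha(x) > x$. Also $F_3(x) \geq x^x$ for
$x \geq 1$. The following two inequalities are standard.

\begin{lemma}
  \label{lem:fast}
  Let $\alpha < \omega^\omega$ and $x \in \N$.
  \begin{enumerate}
  \item If $\beta \leq \alpha$ and all coefficients of $\beta$ are at most $x$,
    then $F_\beta(x) \leq F_\alpha(x)$.
  \item If $i \geq 0$ and $c_0,\ldots,c_{i-1} \leq x$, then
    $F_{\alpha+i-1}^{c_{i-1}} \circ \cdots \circ F_\alpha^{c_0}
     \,(F_\alpha(x)) \leq F_{\alpha+i}(x)$.
  \end{enumerate}
\end{lemma}

\parname{Complexity Classes}
For $\omega \leq \alpha \leq \omega^\omega$, the class $\FF_\alpha$ consists of
the problems decidable in time $F_\alpha(p(n))$ for some function $p$ from a
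level below $\alpha$ of the extended Grzegorczyk hierarchy. All primitive
recursive $p$ qualify. Hardness refers to many-one reductions from these lower
levels. The classes $\FF_\omega$ and $\FF_{\omega^\omega}$ are called Ackermann
and hyper-Ackermann. We use the following facts from~\cite[Sections~4
and~5]{Sch16}. The value $F_\alpha(x)$ is computable in time elementary in that
value. A problem decidable in time elementary in $F_\alpha(p(n))$ belongs to
$\FF_\alpha$. The classes are closed under complement and increase strictly
with $\alpha$.

\parname{Flats}
A \emph{flat} over a finite set $S$ is a pair $f = (s,u)$ with $s \in S$ and
$u \in (\N \cup \{*\})^d$. It \emph{covers} $(s,v) \in S \times \N^d$ if $v$
agrees with $u$ wherever $u$ is not $*$. Its \emph{dimension} is the number of
stars in $u$, and its \emph{norm} is the largest number in $u$ (zero if there
is none). At most $|S|(n+2)^d$ flats have norm at most $n$.

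Let $E$ be a finite set of flats, and let $c_i(E)$ count its members of
dimension~$i$. Suppose that $z = (s,v)$ is covered by some $f \in E$, and fix
such an $f$. The set $E/z$ is obtained by deleting $f$ and adding every flat
that results from $f$ by replacing one star, say at position $j$, with a number
below $v(j)$.

\begin{fact}
  \label{fact:flats}
  If $z'$ is covered by $E$ and $z \not\leq z'$, then $z'$ is covered by $E/z$.
  If $f$ has dimension $i$, then $c_i(E/z) = c_i(E)-1$ and $c_j(E/z) = c_j(E)$
  for $j > i$. The added flats have norm at most $\max\{|f|,|z|\}$.
\end{fact}

For the first assertion, suppose that $f$ covers $z'$. Then $z'$ is below $z$
at some position, and this must be a starred position of $f$.

\section{Pushdown Vector Addition Systems}
\label{sec:model}

\begin{definition}[PVAS]
  A $d$-dimensional \emph{pushdown VAS} (a \emph{$d$-PVAS}) is a tuple
  $\cP = (Q,\Gamma,\Delta,q_{\mathrm{init}},\gamma_{\mathrm{init}})$, where $Q$
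  and $\Gamma$ are finite sets of \emph{states} and \emph{stack symbols},
  $q_{\mathrm{init}} \in Q$, $\gamma_{\mathrm{init}} \in \Gamma$, and
  $\Delta \subseteq Q \times \Gamma \times \Z^d \times Q \times \Gamma^*$ is a
  finite set of \emph{transitions}.
\end{definition}

A \emph{configuration} is a triple in $Q \times \N^d \times \Gamma^*$, with the
top of the stack on the left. A transition $(p,\gamma,a,q,w)$ induces the steps
$(p,u,\gamma w') \to (q,u+a,ww')$ for which $u + a \in \N^d$. The set
$\Reach(\cP)$ contains the configurations reachable from
$(q_{\mathrm{init}},0,\gamma_{\mathrm{init}})$, and their vectors are called
\emph{reachable} too. The system is \emph{terminating} if no infinite run
starts from the initial configuration, \emph{bounded} if $\Reach(\cP)$ is
finite, and \emph{counter-bounded} if there are finitely many reachable
vectors. Each property implies the next, the first by K\"onig's lemma.

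\begin{remark}[Monotonicity]
  \label{rem:mono}
  A run remains a run when a fixed vector of $\N^d$ is added to all its
  configurations and a fixed word is placed below their stacks.
\end{remark}

Numbers are written in binary. Let $m(\cP)$ be the maximum of $|Q|+1$,
$|\Gamma|$, $4d+4$, and the values $|a|$ and $|w|$ over all transitions.

\begin{theorem}
  \label{thm:bound}
  If a $d$-PVAS $\cP$ is counter-bounded, then its reachable vectors have norm
  at most $F_{\omega^d}(m^m)$, where $m = m(\cP)$. Conversely, for every $n$,
  some terminating $d$-PVAS of size polynomial in $n$ and $d$ reaches a vector
  of norm at least $F_{\omega^d}(n)$.
  Counter-boundedness, boundedness and termination of $d$-PVAS are in
  $\FF_{\omega^d}$.
\end{theorem}

The \emph{containment problem} asks whether two given $d$-PVAS are
counter-bounded and satisfy $\Reach(\cP_1) \subseteq \Reach(\cP_2)$. The
\emph{equality problem} is defined in the same way.

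\begin{theorem}
  \label{thm:containment}
  For every $d \geq 1$, containment and equality for $d$-PVAS are
  $\FF_{\omega^d}$-complete. They are $\FF_{\omega^\omega}$-complete when $d$
  is part of the input. The lower bounds hold for terminating systems.
\end{theorem}

It is convenient to program with grammars. Following~\cite{LST15a}, a
\emph{$d$-GVAS} is a context-free grammar whose terminals are vectors of
$\Z^d$. Its \emph{parser} is a one-state PVAS whose stack symbols are the
symbols of the grammar. It replaces a nonterminal on top of the stack by the
right-hand side of a rule, and it pops a terminal $a$ while adding $a$ to the
counters. We write $u \xrightarrow{S} v$ if the parser can go from counters $u$
and stack $S$ to counters $v$ and the empty stack. A nonterminal $S$ is
counter-bounded or terminating if the parser with initial symbol $S$ is. The
\emph{summary} of $S$ is the function
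\[
  \sigma_S(u) \ = \ \{ v \in \N^d \mid u \xrightarrow{S} v'
    \text{ for some } v' \geq v \}.
\]
Summaries do not mention the stack, and yet they are as hard to compare.

\begin{theorem}
  \label{thm:summaries}
  For every $d \geq 2$, it is $\FF_{\omega^d}$-complete to decide whether two
  nonterminals $S_1, S_2$ of a $d$-GVAS are counter-bounded and satisfy
  $\sigma_{S_1}(0) = \sigma_{S_2}(0)$. The lower bound holds for terminating
  nonterminals. Equality of the functions $\sigma_{S_1}$ and $\sigma_{S_2}$ is
  undecidable already for $d = 2$.
\end{theorem}

\begin{example}
  \label{ex:right}
  In dimension one, the nonterminal $S \to S\,(-1) \mid (5)$ is counter-bounded
  but not bounded. The nonterminal $S \to S\,(1) \mid \eps$ is not
  counter-bounded. In both grammars the counter is zero whenever $S$ is
  expanded, so only the returns from $S$ tell them apart.
  \qed
\end{example}

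\section{Unboundedness Certificates}
\label{sec:certificates}

In this section and the next we fix a $d$-PVAS $\cP$ and let $m = m(\cP)$.
Adding a state that empties the stack does not change the reachable vectors,
and the definition of $m$ leaves room for it.

\begin{assumption}
  There is a state $\bot$ with transitions $(p,\gamma,0,\bot,\eps)$ for all
  $p \in Q$ and $\gamma \in \Gamma$. We have $|Q| \leq m$.
\end{assumption}

A \emph{call} is an element $(p,\gamma,u)$ of $(Q \times \Gamma) \times \N^d$.
It is \emph{reachable} if $(p,u,\gamma w)$ is in $\Reach(\cP)$ for some $w$. An
\emph{exit} of this call is a pair $(q,v) \in Q \times \N^d$ such that
$(p,u,\gamma) \steps (q,v,\eps)$.

A \emph{call tree} is a finite ordered tree in which every node $t$ carries a
call $\lin(t)$ and an exit $\lout(t)$ of that call, and whose root carries a
reachable call. Some leaves may be marked as \emph{stubs}. Every other node
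$t$, with $\lin(t) = (p,\gamma,u)$ and children $t_1,\ldots,t_k$ ($k \geq 0$),
must come from a transition $(p,\gamma,a,q_0,\gamma_1 \cdots \gamma_k)$. This
means that there are pairs $(q_0,v_0),\ldots,(q_k,v_k)$ in $Q \times \N^d$ with
\[
  v_0 = u + a, \quad
  \lin(t_j) = (q_{j-1},\gamma_j,v_{j-1}), \quad
  \lout(t_j) = (q_j,v_j), \quad
  \lout(t) = (q_k,v_k).
\]

\begin{lemma}
  \label{lem:trees}
  Call trees have the following properties.
  \begin{enumerate}
  \item Every reachable vector occurs in the root exit of a call tree without
    stubs whose root call is $(q_{\mathrm{init}},\gamma_{\mathrm{init}},0)$.
  \item Let $s$ be an ancestor of $t$, with labels $(p,\gamma,u),(q,v)$ and
    $(p',\gamma',u'),(q',v')$, respectively. Then, for some word $w$,
    \[
      (p,u,\gamma) \steps (p',u',\gamma' w)
      \qquad\text{and}\qquad
      (q',v',w) \steps (q,v,\eps).
    \]
  \end{enumerate}
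\end{lemma}

By the second property, all calls in a call tree are reachable. So its subtrees
are call trees as well.

\begin{definition}[Certificates]
  A \emph{certificate} is a call tree with a node $t$ and a proper ancestor $s$
  of $t$ such that either $\lin(s) < \lin(t)$, or $\lin(s) = \lin(t)$ and
  $\lout(t) < \lout(s)$.
\end{definition}

\begin{lemma}
  \label{lem:sound}
  If there is a certificate, then $\cP$ is not counter-bounded.
\end{lemma}
\begin{proof}
  We use the notation of Lemma~\ref{lem:trees} and Remark~\ref{rem:mono}. If
  $\lin(s) < \lin(t)$, the first run can be repeated, so
  $(p,u,\gamma) \steps (p,u+n(u'-u),\gamma w^n)$ for all $n$. In the other
  case $q = q'$ and $v' < v$, and for all $n$ we have
  \[
    (p,u,\gamma) \steps (p,u,\gamma w^n) \steps (q,v',w^n)
    \steps (q,v'+n(v-v'),\eps).
  \]
  Since $\lin(s)$ is reachable, infinitely many vectors are reachable.
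  \qed
\end{proof}

The converse is the subject of the next section, where we prove it in
quantitative form.

\begin{proposition}
  \label{prop:bound}
  If there is no certificate, then every reachable vector has norm at most
  $F_{\omega^d}(m^m)$.
\end{proposition}

\section{Counter Bounds in the Absence of Certificates}
\label{sec:bound}

Assume that there is no certificate. Then calls never increase along a branch.
They may however repeat, as in Example~\ref{ex:right}, and a repetition cannot
be cut out, since the symbols it leaves on the stack act on the counters later.
The exits of repeated calls are constrained in the opposite direction, from the
leaves towards the root.

We combine the two directions as follows. The outer induction is on a set of
flats that covers the large calls. All small calls are treated together, by one
argument on their exits. Treating them together is what keeps the bound at
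level $\omega^d$: a fixed number of levels is spent for each flat of dimension
one, and none for individual calls.

Let $n \geq m$, and let $E$ be a set of flats over $Q \times \Gamma$, all of
positive dimension and of norm at most $n$. An \emph{$(E,n)$-tree} is a call
tree such that
\begin{itemize}
\item the root call has norm at most $n$,
\item the call and the exit of every stub have norm at most $n$, and
\item every call has norm at most $n$ or is covered by $E$.
\end{itemize}
We associate with $E$ the ordinal
\[
  \mu(E) \ = \ \omega^{d-1} c_d(E) + \cdots + \omega\, c_2(E)
    + (d+2)\, c_1(E) + 3.
\]
There are at most $m^2(n+2)^d \leq n^{2d+2}$ flats in $E$, and
$n \geq 4d+4$. Hence
\begin{equation}
  \label{eq:coeff}
  \text{all coefficients of $\mu(E)+d+2$ are at most $n^n$.}
\end{equation}

\begin{lemma}
  \label{lem:main}
  The root exit of an $(E,n)$-tree has norm at most $F_{\mu(E)+d+2}(n^n)$.
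\end{lemma}

We prove the lemma by induction on $\mu = \mu(E)$, for all $n$ at once. Let $T$
be an $(E,n)$-tree. We may assume that $T$ has the fewest nodes among the
$(E,n)$-trees with the same root labels.

Call a node \emph{low} if its call has norm at most $n$. The root and the stubs
are low. The \emph{height} of a low node is $0$ if it has no low proper
descendant, and otherwise exceeds the largest height of such a descendant by
one. We put $\nu = \mu+1$ and define, for $h \geq 0$,
\[
  x_0 = n^n, \qquad x_{h+1} = F_\nu(x_h), \qquad y_h = F_\mu^{2m}(x_h).
\]
Since $\mu \geq 3$, Lemma~\ref{lem:fast} gives $z^z \leq F_3(z) \leq F_\mu(z)$
for all $z \geq m$. As $2m \leq x_h$, it follows that
\begin{equation}
  \label{eq:room}
  y_h^{\,y_h} \ \leq \ F_\mu^{2m+1}(x_h) \ \leq \ x_{h+1}.
\end{equation}

\begin{fact}
  \label{fact:exits}
  The exit of a low node of height $h$ has norm at most $y_h$.
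\end{fact}
\begin{proof}
  We use induction on $h$. By~\eqref{eq:room}, low nodes of smaller height have
  exits of norm at most $x_h$. The claim is clear for stubs, so consider a low
  node of height $h$ that comes from a transition. Let $t_1,\ldots,t_k$ be its
  children, where $k \leq m$, and let $v_0,\ldots,v_k$ be as in the definition
  of call trees. It suffices to show that $|v_j| \leq F_\mu^{2j}(x_h)$ for all
  $j$. For $j = 0$ we have $|v_0| \leq n+m \leq x_h$.

  Let $j \geq 1$ and $z = F_\mu^{2(j-1)}(x_h)$, and assume $|v_{j-1}| \leq z$.
  If $t_j$ is low then $|v_j| \leq x_h$ and we are done. Otherwise $\lin(t_j)$
  is covered by $E$. Let $E'$ consist of the flats of positive dimension in
  $E/\lin(t_j)$. All flats of $E/\lin(t_j)$ have norm at most $z$. Let $T'$ be
  the subtree rooted in $t_j$, with its topmost low nodes turned into stubs and
  their descendants removed.

  We claim that $T'$ is an $(E',z)$-tree. Its root call has norm at most $z$.
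  Its stubs have calls of norm at most $n$ and exits of norm at most
  $x_h \leq z$. Any other node $t$ of $T'$ is not low, so $\lin(t)$ is covered
  by $E$. As there is no certificate, either $\lin(t) = \lin(t_j)$ or
  $\lin(t_j) \not\leq \lin(t)$. In the first case $\lin(t)$ has norm at most
  $z$. In the second case it is covered by $E/\lin(t_j)$, by
  Fact~\ref{fact:flats}. Then it is covered by $E'$, or by a flat of dimension
  zero, which again gives norm at most $z$. This proves the claim.

  Next, $\mu(E')+d+2 \leq \mu$. Indeed, if the deleted flat has dimension one,
  then $c_1$ drops by one and equality holds. If it has dimension $i \geq 2$,
  then the coefficient of $\omega^{i-1}$ drops and the higher ones are
  unchanged. So the outer induction hypothesis applies to $T'$. Together
  with~\eqref{eq:coeff} for $(E',z)$ and Lemma~\ref{lem:fast}, it yields
  \[
    |v_j| \ \leq \ F_{\mu(E')+d+2}(z^z) \ \leq \ F_\mu(z^z)
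    \ \leq \ F_\mu^2(z).
    \tag*{\qed}
  \]
\end{proof}

\begin{fact}
  \label{fact:height}
  If $H$ is the height of the root, then $x_{H+1} \leq F_{\nu+d+1}(x_0)$.
\end{fact}
\begin{proof}
  Choose low nodes $t_0,\ldots,t_H$ such that $t_h$ has height $h$ and
  $t_{h+1}$ is a proper ancestor of $t_h$. Let $S$ be the set of pairs made of
  a call of norm at most $n$ and a state, so that $|S| \leq m^3(n+1)^d$. We
  regard $\ell_h = (\lin(t_h),\lout(t_h))$ as an element of $S \times \N^d$.

  For $i < j$ we have $\ell_i \not\leq \ell_j$. A strict inequality would make
  $T$ a certificate. An equality would let us replace the subtree rooted in
  $t_j$ by the one rooted in $t_i$, against the minimality of $T$.

  Let $D_0$ be the set of flats of dimension $d$ over $S$, and let
  $D_{h+1} = D_h/\ell_h$ for $h < H$. This is well defined, since $D_h$ covers
  $\ell_h,\ldots,\ell_H$ by Fact~\ref{fact:flats}. We have
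  $|D_0| \leq n^{2d+3} \leq x_0$. By Fact~\ref{fact:exits}, the flats in
  $D_{h+1}$ have norm at most $y_h$. With~\eqref{eq:room} we get
  \[
    |D_{h+1}| \ \leq \ m^3 (n+1)^d (y_h+2)^d \ \leq \ y_h^{\,4d+3}
    \ \leq \ x_{h+1}.
  \]
  For a set $D$ of flats, define
  $\Psi_D = F_{\nu+d}^{c_d(D)} \circ \cdots \circ F_\nu^{c_0(D)}$.
  Let $h < H$, and let $i$ be the dimension of the flat deleted from $D_h$. The
  numbers $c_0(D_{h+1}),\ldots,c_{i-1}(D_{h+1})$ are at most $x_{h+1}$. So, by
  the second part of Lemma~\ref{lem:fast}, the factors of $\Psi_{D_{h+1}}$ with
  index below $\nu+i$ send $x_{h+2} = F_\nu(x_{h+1})$ to at most
  $F_{\nu+i}(x_{h+1})$. The counts of $D_{h+1}$ and $D_h$ agree above $i$, and
  $c_i(D_{h+1})+1 = c_i(D_h)$. Therefore
  \[
    \Psi_{D_{h+1}}(x_{h+2})
    \ \leq \ F_{\nu+d}^{c_d(D_h)} \circ \cdots \circ
             F_{\nu+i}^{c_i(D_h)}(x_{h+1})
    \ \leq \ \Psi_{D_h}(x_{h+1}).
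  \]
  It follows that $x_{H+1} \leq \Psi_{D_H}(x_{H+1}) \leq \Psi_{D_0}(x_1)$. The
  last value is at most $F_{\nu+d+1}(x_0)$, again by the second part of
  Lemma~\ref{lem:fast}.
  \qed
\end{proof}

The root exit has norm at most $y_H \leq x_{H+1}$, and $\nu+d+1 = \mu+d+2$.
This completes the proof of Lemma~\ref{lem:main}.

\begin{proof}[of Proposition~\ref{prop:bound}]
  Let $E$ be the set of flats of dimension $d$ over $Q \times \Gamma$. It
  covers every call, so the trees given by the first part of
  Lemma~\ref{lem:trees} are $(E,m)$-trees. Reachable vectors thus have norm at
  most $F_{\mu(E)+d+2}(m^m)$. Since $\mu(E)+d+2 < \omega^d$, we conclude
  by~\eqref{eq:coeff} and Lemma~\ref{lem:fast}.
  \qed
\end{proof}

\begin{corollary}
  \label{cor:upper}
  A PVAS is counter-bounded if, and only if, it has no certificate.
  Counter-boundedness, boundedness, termination, containment, equality, and the
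  first problem of Theorem~\ref{thm:summaries} are in $\FF_{\omega^d}$ in
  dimension $d$. They are in $\FF_{\omega^\omega}$ when $d$ is part of the
  input.
\end{corollary}
\begin{proof}
  The first sentence combines Lemma~\ref{lem:sound} and
  Proposition~\ref{prop:bound}. For the algorithms, take the input system
  without the added state $\bot$ and compute $B = F_{\omega^d}(m^m)$. Store the
  vectors of norm at most $B$ in the control state, and send every step that
  exceeds $B$ to an overflow state. This gives an ordinary pushdown system. The
  PVAS is counter-bounded exactly when the overflow state is unreachable. If it
  is reachable, all the questions have a negative answer. Otherwise the two
  systems have the same runs.

  For a pushdown system one can decide termination, and compute a finite
  automaton for the reachable configurations, in polynomial
  time~\cite{BEM97,FWW97}. The remaining questions are questions about these
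  automata, and take at most exponential time. The total time is elementary in
  $B$. Finally $B \leq F_{\omega^\omega}(m^m)$ by Lemma~\ref{lem:fast}, since
  $d \leq m^m$.
  \qed
\end{proof}

\section{Generation of Large Values with $d$ Counters}
\label{sec:generator}

We now evaluate $F_{\omega^d}(n) = F_{\omega^{d-1}(n+1)}(n)$ weakly. Counter $0$
holds the argument. The ordinal is stored in the other counters, except for its
leading coefficient $j$, which is an index of the current nonterminal:
\[
  \ord(j,v) \ = \ \omega^{d-1} j + \omega^{d-2} v(d-1) + \cdots
    + \omega^0 v(1).
\]
No scratch counter is needed, because we first double the argument and then
spend one half of it. The rules are the following, for $0 \leq j \leq n+1$.
\begin{align*}
  Z &\to (n e_0)\; X_{n+1}\; D \\
  D &\to \eps \ \mid\ (-e_0)\; D\; (2e_0) \\
  X_j &\to (e_0) \\
  X_j &\to D\; (-e_{i+1})\; Y_{i,j}\; (e_{i+1}) && (0 \leq i < d-1)\\
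  X_j &\to D\; Y_{d-1,j-1} && (j \geq 1)\\
  Y_{0,j} &\to X_j \ \mid\ (-e_0)\; Y_{0,j}\; X_j \\
  Y_{i,j} &\to (e_i)\; X_j\; (-e_i) \ \mid\ (e_i-e_0)\; Y_{i,j}\; (-e_i)
    && (1 \leq i \leq d-1)
\end{align*}
By induction on derivations, every terminal word derived from a nonterminal has
total effect zero on the counters $1,\ldots,d-1$.

\begin{lemma}
  \label{lem:complete}
  Let $v \in \N^d$, $x = v(0)$ and $\alpha = \ord(j,v)$. Then
  $v \xrightarrow{X_j} v'$, where $v'$ is $v$ with $v(0)$ replaced by
  $F_\alpha(x)$.
\end{lemma}
\begin{proof}
  We use induction on $\alpha$. If $\alpha = 0$, apply $X_j \to (e_0)$.
  Otherwise write $\alpha = \beta + \omega^i$, where $\beta$ has no term below
  $\omega^i$. Apply the rule of $X_j$ that contains some $Y_{i,j'}$, and let
  $D$ double counter $0$. When $Y_{i,j'}$ is reached, counter $0$ holds $2x$
  and the stored ordinal is $\beta$.

  If $i = 0$, derive $(-e_0)^x X_{j'}^{x+1}$ from $Y_{0,j'}$. By induction,
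  counter $0$ can end at $F_\beta^{x+1}(x) = F_\alpha(x)$. If $i \geq 1$,
  derive $(e_i-e_0)^x\,(e_i)\,X_{j'}\,(-e_i)^{x+1}$. Then $X_{j'}$ starts with
  argument $x$ and ordinal $\beta + \omega^{i-1}(x+1) = \alpha(x)$, so counter
  $0$ can end at $F_{\alpha(x)}(x) = F_\alpha(x)$. In both cases the remaining
  terminals restore the other counters.
  \qed
\end{proof}

To prove termination we use the following observation. By K\"onig's lemma, an
infinite run of a parser contains an infinite \emph{chain} of expanded
nonterminal occurrences, each produced by the rule applied to the previous one.
The \emph{entry} of an occurrence is the counter vector at the time of its
expansion.

\begin{lemma}
  \label{lem:terminates}
  The nonterminal $Z$ is terminating.
\end{lemma}
\begin{proof}
  Suppose that there is an infinite chain. Between two consecutive occurrences
  of nonterminals $X_j$ on it, the coefficient of some $\omega^i$ is lowered by
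  one. The rules of $Y_{i,j'}$ that follow can raise only the coefficient of
  $\omega^{i-1}$, and none if $i = 0$. Completed nonterminals do not change the
  coefficients. So $\ord$ decreases strictly, and the chain has finitely many
  such occurrences. From some point on, it therefore repeats $D$ or a single
  $Y_{i,j}$. But then counter $0$ decreases from each entry to the next, which
  is impossible.
  \qed
\end{proof}

\begin{corollary}
  \label{cor:generator}
  If $0 \xrightarrow{Z} v$ then $v = r e_0$ for some $r \in \N$. There is a
  largest such $r$, which we denote by $R$, and
  $R \geq 2F_{\omega^d}(n)$.
\end{corollary}

We shall not need the exact value of $R$. It only matters that the two systems
under comparison share it.

\section{Hardness of Comparisons}
\label{sec:hardness}

A \emph{counter machine} $\cM$ has $h$ registers, finitely many locations
including $p_{\mathrm{in}}$ and $p_{\mathrm{fin}}$, and \emph{instructions}
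$t = (p,\mathit{op},p')$ where $\mathit{op}$ is $\mathsf{inc}_i$,
$\mathsf{dec}_i$ or $\mathsf{zero}_i$ for a register $i$. We let $\eff_i(t)$ be
$1$ for $\mathsf{inc}_i$, $-1$ for $\mathsf{dec}_i$, and $0$ otherwise, and
extend it additively to sequences. A \emph{path} is a sequence of consecutive
instructions from $p_{\mathrm{in}}$ to $p_{\mathrm{fin}}$. It is \emph{valid
from} $a \in \N^h$ if $a(i) + \eff_i(w') \geq 0$ for all registers $i$ and
prefixes $w'$, with equality whenever $w'$ is followed by $\mathsf{zero}_i$. A
\emph{valid} path is one that is valid from $0$.

Call $(\cM,n)$, with $n$ in unary, a \emph{$d$-instance} if $\cM$ either has no
valid path or has one of length at most $F_{\omega^d}(n)$. Counter machines
simulate Turing machines with elementary overhead~\cite{Min67}. So every
problem in $\FF_{\omega^d}$ reduces to the existence of a valid path in a
$d$-instance: build the input into a machine that decides the problem. The same
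holds for $\FF_{\omega^\omega}$ with $d = n+1$, because
$F_{\omega^\omega}(n) = F_{\omega^{n+1}}(n)$.

\paragraph{Reachability Sets.}
Given a $d$-instance, we build two $d$-PVAS $\cP_1$ and $\cP_2$. Both start by
running the parser on $Z$ above a bottom symbol $\#$. They then write a path of
$\cM$ on the stack, and pay for it from counter $0$. For this phase they use
states $(p,\theta)$, where $p$ is a location and $\theta$ is one of the
\emph{modes} $\mathsf{plain}$, $\mathsf{done}$, $\mathsf{neg}_i$,
$\mathsf{pos}_i$. There is also a state $\mathsf{end}$. The common moves are as
follows.
\begin{enumerate}
\item When $\#$ is on top, the parser may move to $(p_{\mathrm{in}},\theta)$,
  for any mode $\theta$.
\item For an instruction $t = (p,\mathit{op},p')$, push $t$ and move from
  $(p,\theta)$ to $(p',\theta)$. The price is $2+\eff_i(t)$ in mode
  $\mathsf{neg}_i$, it is $2-\eff_i(t)$ in mode $\mathsf{pos}_i$, and it is $2$
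  in the other modes.
\item Move from $(p,\mathsf{neg}_i)$ to $(p,\mathsf{done})$ for free.
\item For an instruction $t = (p,\mathsf{zero}_i,p')$, push $t$ and move from
  $(p,\mathsf{pos}_i)$ to $(p',\mathsf{done})$, at price $2$.
\item Move from $(p_{\mathrm{fin}},\mathsf{done})$ to $\mathsf{end}$, at price
  $1$. In state $\mathsf{end}$, counter $0$ may be decremented.
\end{enumerate}
The system $\cP_1$ has one more move, from $(p_{\mathrm{fin}},\mathsf{plain})$
to $\mathsf{end}$ for free. Both systems terminate, by
Lemma~\ref{lem:terminates} and because every push of an instruction costs at
least $1$. Clearly $\Reach(\cP_2) \subseteq \Reach(\cP_1)$.

\begin{lemma}
  \label{lem:containment}
  $\Reach(\cP_1) \subseteq \Reach(\cP_2)$ holds if, and only if, $\cM$ has no
  valid path $w$ with $2|w| \leq R$.
\end{lemma}
\begin{proof}
  The two sets can differ only in state $\mathsf{end}$. For a path $w$, let
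  $\cost(w)$ be the least total price of writing $w$ and arriving in mode
  $\mathsf{done}$. The possible prices are $2|w|$, the numbers
  $2|w|+\eff_i(w')$ for prefixes $w'$, and the numbers $2|w|-\eff_i(w')$ for
  prefixes $w'$ followed by $\mathsf{zero}_i$. So $\cost(w) = 2|w|$ if $w$ is
  valid, and $\cost(w) \leq 2|w|-1$ otherwise.

  All prices are nonnegative, so a sequence of moves can be paid for exactly
  when its total price can. Consider the configuration in state $\mathsf{end}$
  with counters $x e_0$ and with $w$ written on the stack. By
  Corollary~\ref{cor:generator}, it is reachable in $\cP_2$ exactly when
  $x+\cost(w)+1 \leq R$. The additional move of $\cP_1$ contributes it exactly
  when $x+2|w| \leq R$. For invalid $w$, the second condition implies the
  first. For valid $w$ with $2|w| \leq R$, the value $x = R-2|w|$ satisfies the
  second condition but not the first.
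  \qed
\end{proof}

\paragraph{Summaries.}
The previous argument compares the systems one path at a time, since the path
stays on the stack. Summaries forget the path. We now use counter $1$ to make
the valid paths the only ones that attain a certain value. Let $d \geq 2$, let
$\pi_1,\ldots,\pi_h$ be distinct primes, and let $c$ be a larger prime. For
$a > b \geq 1$, the rules
\[
  M_{a,b} \ \to\ \eps \ \mid\ (-b e_1)\; M_{a,b}\; (a e_1)
\]
take counter $1$ from $y$ to at most $ya/b$. Equality is possible exactly when
$b$ divides $y$. For an instruction $t$ on register $i$, with $\pi = \pi_i$, we
add nonterminals $A_t$ and $B_t$:
\[
  \begin{array}{l@{\qquad}l@{\qquad}l}
    \mathsf{inc}_i: & A_t \to M_{c\pi,1} & B_t \to M_{c,\pi} \\
    \mathsf{dec}_i: & A_t \to M_{c,\pi} & B_t \to M_{c\pi,1} \\
    \mathsf{zero}_i: & A_t \to (-r e_1)\; M_{c\pi,\pi}\; (cr e_1)
      \quad (0 < r < \pi) & B_t \to M_{c,1}
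  \end{array}
\]
Thus $A_t$ multiplies counter $1$ by at most $c\pi^{\eff_i(t)}$, and $B_t$
multiplies it by at most $c\pi^{-\eff_i(t)}$. The product of the two factors is
$c^2$ for every instruction. The remaining rules are
\begin{align*}
  W_p &\to (-e_0)\; A_t\; W_{p'}\; B_t \quad
    \text{for } t = (p,\mathit{op},p'),
  & W_{p_{\mathrm{fin}}} &\to \eps, \\
  C &\to \eps \ \mid\ (-e_0)\; C\; M_{c^2,1}, \\
  U_1 &\to U_2 \ \mid\ (e_1)\; W_{p_{\mathrm{in}}},
  & U_2 &\to (e_1)\; C\; (-e_1).
\end{align*}
The parser terminates on these nonterminals from every vector. Indeed, a chain
of occurrences of the $W_p$, or of $C$, has entries that decrease in counter
$0$, and a chain of $M_{a,b}$ has entries that decrease in counter $1$.

\begin{lemma}
  \label{lem:summaries}
  Let $u \in \N^d$, and let $a(i)$ be the exponent of $\pi_i$ in $y = u(1)+1$.
  Then $\sigma_{U_1}(u) = \sigma_{U_2}(u)$ if, and only if, no path of length at
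  most $u(0)$ is valid from $a$.
\end{lemma}
\begin{proof}
  Only counters $0$ and $1$ change, so we omit the others. The set
  $\sigma_{U_2}(u)$ is the downward closure of the vectors
  $(u(0)-\ell,\; yc^{2\ell}-1)$ for $0 \leq \ell \leq u(0)$. A derivation from
  $W_{p_{\mathrm{in}}}$ follows a path $t_1 \cdots t_\ell$ with
  $\ell \leq u(0)$. It subtracts $\ell$ from counter $0$, and applies
  $A_{t_1} \cdots A_{t_\ell} B_{t_\ell} \cdots B_{t_1}$ to the value $y$ in
  counter $1$. The result is at most $yc^{2\ell}$. It lies outside
  $\sigma_{U_2}(u)$ exactly when it equals $yc^{2\ell}$, that is, when all
  $2\ell$ multiplications are exact.

  Suppose that they are. Then $A_t$ changes the exponent of $\pi_i$ in counter
  $1$ by $\eff_i(t)$, for every register $i$. Exactness of $A_t$ requires that
  $\pi_i$ divides the current value if $t$ is $\mathsf{dec}_i$, and that it
  does not if $t$ is $\mathsf{zero}_i$. So the path is valid from $a$.

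  Conversely, along a path valid from $a$ these conditions hold, so every $A_t$
  can be exact. The $B_t$ then undo the changes of exponents in reverse order.
  A division by $\pi_i$ among them undoes an increment of register $i$, so it
  can be exact as well.
  \qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:bound}, \ref{thm:containment}
  and~\ref{thm:summaries}]
  The bound on reachable vectors follows from Lemma~\ref{lem:sound} and
  Proposition~\ref{prop:bound}. The matching example is the parser of $Z$, by
  Lemma~\ref{lem:terminates} and Corollary~\ref{cor:generator}. All membership
  claims are in Corollary~\ref{cor:upper}.

  Consider a $d$-instance. Since $R \geq 2F_{\omega^d}(n)$,
  Lemma~\ref{lem:containment} shows that $\Reach(\cP_1)$ is contained in, and
  hence equal to, $\Reach(\cP_2)$ exactly when $\cM$ has no valid path. The
  construction takes time polynomial in $d$, $n$ and the size of $\cM$, and the
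  classes are closed under complement. This proves
  Theorem~\ref{thm:containment}.

  For $d \geq 2$, add the rules $S_1 \to Z\,U_1$ and $S_2 \to Z\,U_2$. Both
  nonterminals terminate. By Corollary~\ref{cor:generator} and monotonicity,
  $\sigma_{S_i}(0) = \sigma_{U_i}(R e_0)$. By Lemma~\ref{lem:summaries}, these
  two sets agree exactly when $\cM$ has no valid path.

  Finally, take $d = 2$ and an arbitrary machine $\cM$ that begins by testing
  all its registers for zero. A path that is valid from some vector is then
  valid from $0$. By Lemma~\ref{lem:summaries}, the functions $\sigma_{U_1}$
  and $\sigma_{U_2}$ are equal exactly when $\cM$ has no valid path, which is
  undecidable~\cite{Min67}.
  \qed
\end{proof}

\section{Conclusion}

Bounded counters of a $d$-dimensional pushdown VAS reach level $\omega^d$ of
the fast-growing hierarchy and no further, even if the stack is unbounded. The
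same level is the exact complexity of comparing two such systems. In
particular, from dimension two on, no algorithm that computes summaries exactly
can stay at a lower level.

The lower bounds use the second system to recognize a maximal run of the first.
Coverability, termination and boundedness offer no such reference, and our
method says nothing new about their hardness. We also leave open the complexity
of comparing two summary values in dimension one, and the exact growth of a
finite summary when intermediate counter values are unbounded.

\clearpage
\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:fast}]
  We prove the first part by induction on $\alpha$, and may assume
  $\beta < \alpha$. If $\alpha = \alpha'+1$, then $\beta \leq \alpha'$ and
  $F_\beta(x) \leq F_{\alpha'}(x) \leq F_\alpha(x)$. Otherwise
  $\alpha = \alpha' + \omega^{i+1}$, where $\alpha'$ has no term below
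  $\omega^{i+1}$. The coefficient of $\omega^i$ in $\beta$ is at most $x$, so
  $\beta < \alpha' + \omega^i(x+1) = \alpha(x)$. Hence
  $F_\beta(x) \leq F_{\alpha(x)}(x) = F_\alpha(x)$.

  The second part is an equality for $i = 0$. If it holds for $i$, then the
  left-hand side for $i+1$ is at most
  $F_{\alpha+i}^{c_i}(F_{\alpha+i}(x)) \leq F_{\alpha+i}^{x+1}(x)
   = F_{\alpha+i+1}(x)$.
  \qed
\end{proof}

\section{Proofs for Section~\ref{sec:certificates}}

\begin{proof}[of Lemma~\ref{lem:trees}]
  Thanks to the state $\bot$, every reachable vector occurs in a reachable
  configuration with empty stack, that is, in an exit of the initial call. So
  for the first part it suffices to turn each run
  $(p,u,\gamma) \steps (q,v,\eps)$ into a tree without stubs. We use induction
  on the length of the run. Its first step replaces $\gamma$ by some word
  $\gamma_1 \cdots \gamma_k$. For $0 \leq j \leq k$, let $(q_j,v_j)$ be the
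  state and vector at the first moment after this step at which the stack has
  height $k-j$. Between two consecutive such moments, the run does not touch
  the symbols below $\gamma_j$. It therefore gives a shorter run
  $(q_{j-1},v_{j-1},\gamma_j) \steps (q_j,v_j,\eps)$. The trees of these runs
  are the children of the root.

  For the second part, the case $s = t$ holds with $w = \eps$. Suppose that $t$
  is the $j$-th child of $s$, and that the transition at $s$ pushes
  $\gamma_1 \cdots \gamma_k$. Take $w = \gamma_{j+1} \cdots \gamma_k$. The
  transition, followed by the runs of the first $j-1$ children, gives the first
  run. The runs of the last $k-j$ children give the second. Here each child
  contributes a run from its call to its exit, above the remaining symbols. The
  general case follows by composing these runs along the branch from $s$ to
  $t$, using Remark~\ref{rem:mono}.
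  \qed
\end{proof}

\end{document}
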